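\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\O{{\mathcal O}}
\def\T{{\mathcal T}}
\def\Sh{{\mathcal S}}
\def\K{{\mathcal C}}
\def\eps{\varepsilon}

\title{Braids and chaos in the $N$-particle dynamics of the Euler equations for planar diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Euler equations on the diffeomorphism group of the plane have exact solutions made of $N$ point particles. McLachlan and Marsland found that the 2 body problem is integrable and has no periodic orbits, and that for the $H^k$ metrics particle capture sets in when $k>2$. We show that for every $N\ge3$ the same threshold marks the onset of bound motion and chaos. For $k>2$, and for the Gaussian kernel, every pseudo-Anosov braid is traced by a periodic orbit, the reduced system has a compact invariant set of positive topological entropy, and there is no complete set of commuting, translation-invariant analytic integrals. For $1<k\le2$ a virial identity excludes bounded orbits for all $N$.
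\end{abstract}

\section{Introduction}

Geodesics of the right-invariant $H^k$ metric on the diffeomorphisms of the plane satisfy
\begin{equation}\label{euler}
\dot m+u\cdot\nabla m+\nabla u^T\cdot m+m\,\mathrm{div}\,u=0,\qquad m=(1-\nabla^2)^ku .
\end{equation}
For $k>1$ the momentum $m$ can be concentrated at $N$ moving points. These particles follow geodesics of the landmark manifold used in image registration \cite{Younes}. We allow real $k$, and write $k=\infty$ for the Gaussian kernel.

McLachlan and Marsland \cite{MM} analysed two particles. The problem is integrable and has no periodic orbits. Pairs either scatter or capture one another, and capture is typical only for $k>2$. They proposed that $N$ particles evolve by free flight, scattering and capture, and listed the 3 body problem and the limiting states of the $N$ body problem as open.

Later work has treated the curvature and the two-landmark geodesics \cite{MMM}, non-smooth kernels \cite{CKL}, and the merging of particles for nearly incompressible and incompressible kernels \cite{MuMi,Cotter}. Habermann, Preston and Sommer \cite{HPS} characterized geodesic completeness for all $N$. We know of no earlier proof of periodic orbits, chaos or non-integrability for these particle systems. Our result is that a third particle produces all three when $k>2$.

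\medskip\noindent{\bf Theorem.} {\it Let $N\ge3$ and $2<k\le\infty$.
\begin{description}
\item[(a) Periodic orbits.] Every pseudo-Anosov braid on $N$ strands is traced, up to conjugacy, by a solution that returns to its initial state up to relabelling. For some $c>0$ and all large $L$, there are at least $e^{cL}$ periodic orbits of length at most $L$, counted up to Euclidean motions and changes of speed.
\item[(b) Chaos.] On every energy level $H>0$, the system with zero linear and angular momentum, reduced by Euclidean motions, has a compact invariant set of positive topological entropy.
\item[(c) Non-integrability.] There are no $2N$ real-analytic, translation-invariant functions on phase space that include $H$, Poisson commute, and are independent at some point. The reduced system in (b) is not analytically integrable either.
\end{description}
Now let $N\ge2$ and $1<k\le2$.
\begin{description}
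\item[(d) No bound motion.] No solution with $H>0$ that exists for all $t\in\R$ stays in a bounded region. If its linear momentum is zero, the diameter of the configuration is unbounded. Hence there are no nonconstant periodic orbits, and the system in (b) has no nonempty compact invariant set with $H>0$.
\end{description}}

Minimizing within a braid class is an idea from the gravitational problem with strong forces, due to Gordon \cite{Gordon}, Moore \cite{Moore} and Montgomery \cite{Mont}; see \cite{KKS} for pseudo-Anosov braids in the Newtonian problem. Here there is no potential to hold the particles together, and the main task is to confine the {\em size} of a minimizer. A large cluster is expensive to braid because its particles must travel far. When $k>2$ a small cluster is also expensive to braid, because it feels an almost affine velocity field. We combine this observation with Minsky's contraction theorem \cite{Minsky} and the classical arguments of Morse \cite{Morse} and Manning \cite{Manning}.

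Topological obstructions to analytic integrability in many degrees of freedom go back to Taimanov \cite{Taimanov}. For closed manifolds, analytic integrability has recently been shown to force zero entropy \cite{CJ,LLZ}, and \cite{CJ} draws on o-minimality, as we do. Our configuration space is not compact, so we prove directly the version of this principle that we need.

Section \ref{sec:N} sets up the particle system, and section \ref{sec:rough} proves (d). Section \ref{sec:size} contains the estimates on shape and size. We use them in section \ref{sec:orbits} to prove (a) and (b), and in section \ref{sec:int} to prove (c).

\section{$N$ particle systems}\label{sec:N}

Let $Q$ be the set of configurations $q=(q_1,\dots,q_N)$ of distinct points in the plane. For $m=\sum_jp_j\delta(x-q_j)$, Eq.~(\ref{euler}) reduces to Hamilton's equations for
$$H=\frac12\sum_{i,j}p_i\cdot p_j\,G(r_{ij}),\qquad r_{ij}=\|q_i-q_j\|,$$
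namely
\begin{equation}\label{eom}
\dot q_i=\sum_jG(r_{ij})p_j,\qquad
\dot p_i=-\sum_{j\ne i}(p_i\cdot p_j)\,G'(r_{ij})\frac{q_i-q_j}{r_{ij}} .
\end{equation}
The kernel is $G(\|x\|)=\int e^{i\xi\cdot x}\rho(\xi)\,d\xi$, where $\rho$ is one of
$$\rho_k=(2\pi)^{-2}(1+\|\xi\|^2)^{-k},\qquad \rho_\infty=(2\pi)^{-2}e^{-\|\xi\|^2}.$$
Other length scales reduce to these by rescaling. Thus $G$ is a multiple of $r^{k-1}K_{k-1}(r)$ or of $e^{-r^2/4}$, and is analytic for $r>0$.

With $\hat m=\sum_jp_je^{-i\xi\cdot q_j}$ we have $2H=\int\|\hat m\|^2\rho\,d\xi$, which is positive for $p\ne0$. So (\ref{eom}) is the geodesic flow of an analytic Riemannian metric on $Q$, with speed $\sqrt{2H}$. Lengths of paths refer to this metric unless we say otherwise. The condition $k>2$ is equivalent to
\begin{equation}\label{smooth}
\int(1+\|\xi\|^2)\rho\,d\xi<\infty .
\end{equation}
The proofs of (a)--(c) apply to any kernel that is analytic for $r>0$ and has a positive radial $\rho$ satisfying (\ref{smooth}).

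Identify the plane with $\C$ and let $N\ge3$. The {\em size} of $q$ is $\sigma=\log|q_2-q_1|$, and its {\em shape} is $\big((q_j-q_1)/(q_2-q_1)\big)_{j\ge3}$. The space $\Sh$ of shapes is the moduli space of spheres with $N+1$ labelled punctures, one of them at infinity.

We treat three Riemannian quotients $M$ of $Q$ together:
\begin{itemize}
\item $Q/\Z^2$, which carries the full system modulo integer translations;
\item $Q/\R^2$, which carries the system with zero linear momentum;
\item $Q/SE(2)$, which carries the system with zero linear and angular momentum.
\end{itemize}
In each case $M=\Sh\times\R\times\Theta$, where the second factor is the size and $\Theta$ is a 3-torus, a circle or a point. Every path in $M$ lifts to a path in $Q$ of the same length.

The universal cover of $\Sh$ is Teichm\"uller space $\T$. Its deck group $\Gamma$ is the pure braid group modulo its centre. The Teichm\"uller distance $d_\T$ is half the logarithm of the least quasiconformal dilatation; it is $\Gamma$-invariant, and its closed balls are compact. A braid is {\em pseudo-Anosov} if its mapping class on the punctured sphere is neither periodic nor reducible. A pseudo-Anosov element of $\Gamma$ acts as a nontrivial translation along a unique Teichm\"uller geodesic, its {\em axis} \cite{Bers,FM}.

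We work in the cover
$$\widehat M=\T\times\R\times\Theta,$$
with Riemannian distance $d$. The group $\Gamma$ acts on it freely, properly and isometrically through the first factor. Fix $\theta_0\in\Theta$, and for $\tau\in\T$ write $\hat\tau=(\tau,0,\theta_0)$.

\section{Rough kernels}\label{sec:rough}

Let $1<k\le2$ and consider the virial $A=\sum_iq_i\cdot p_i$. Symmetrizing in (\ref{eom}) gives
$$\dot A=\sum_{i,j}p_i\cdot p_j\Big(G(r_{ij})-\tfrac12r_{ij}G'(r_{ij})\Big),$$
where $rG'(r)$ is taken to be $0$ at $r=0$. The Fourier density of $-x\cdot\nabla G$ is $\mathrm{div}(\xi\rho)$, which is integrable with integral zero. The bracket therefore has density
$$2\rho_k+\tfrac12\xi\cdot\nabla\rho_k=\big(2+(2-k)\|\xi\|^2\big)\rho_{k+1}.$$
For $p\ne0$ it follows that
\begin{equation}\label{virial}
\dot A\ge2\int\|\hat m\|^2\rho_{k+1}\,d\xi>0 .
\end{equation}

Suppose that a solution with $H>0$ stays in a fixed disc for all $t\in\R$. Choose a smooth, compactly supported vector field $X$ that equals $x$ on the disc. Then $A=\langle m,X\rangle$. The duality of $H^{-k-1}$ and $H^{k+1}$, together with (\ref{virial}), gives $A^2\le C\dot A$ for a constant $C$. Since $A$ is strictly increasing, it is nonzero at some time. The inequality then makes $A$ blow up at a finite later time if $A>0$, and at a finite earlier time if $A<0$. This is a contradiction.

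If $\sum_ip_i=0$ and only the diameter is bounded, then $A=\langle m,X(\cdot-q_1)\rangle$ for a suitable $X$. Sobolev norms are translation invariant, so the same argument applies. This proves (d).

\section{Shapes and sizes}\label{sec:size}

From now on $N\ge3$ and (\ref{smooth}) holds. The {\em displacement} of a path in $Q$, $M$ or $\widehat M$ is the Teichm\"uller distance between the ends of a lift of its shape to $\T$. It is subadditive. It is unchanged by homotopies with fixed ends and by time-dependent orientation-preserving similarities of the plane.

\subsection{The flow of a path}

We begin with estimates that are standard in image registration \cite{Younes}. Given any piecewise smooth path $q(t)$ in $Q$, define $p(t)$ by the first equation in (\ref{eom}). Let $v(t)$ be the speed, and put
$$u_t(x)=\sum_jG(\|x-q_j\|)p_j=\int e^{i\xi\cdot x}\hat m\,\rho\,d\xi .$$
By Cauchy--Schwarz,
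$$\|u_t\|\le av,\qquad\|Du_t\|\le av,\qquad\|Du_t(x)-Du_t(y)\|\le\omega(\|x-y\|)\,v,$$
where $a^2$ is the integral in (\ref{smooth}) and
$$\omega(r)^2=\int\|\xi\|^2\min(4,r^2\|\xi\|^2)\,\rho\,d\xi .$$
By dominated convergence, $\omega(r)\to0$ as $r\to0$.

The flow $\varphi_t$ of $u_t$ carries $q_i(0)$ to $q_i(t)$. If the path has length at most $L$, Gronwall's inequality gives
\begin{gather}
\|\varphi_t(x)-x\|\le aL,\qquad\|(D\varphi_t)^{\pm1}\|\le e^{aL},\label{lip}\\
\|D\varphi_t(x)-D\varphi_t(y)\|\le Le^{2aL}\,\omega(e^{aL}\|x-y\|).\label{mod}
\end{gather}
By (\ref{lip}), a path of bounded length changes positions by a bounded amount and mutual distances by a bounded factor. So $Q$, $M$ and $\widehat M$ are complete. Also, $\varphi_t$ is $e^{2aL}$-quasiconformal. Hence
\begin{equation}\label{proj}
\text{a path of length $L$ has displacement at most $aL$, and }|\Delta\sigma|\le aL .
\end{equation}

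\subsection{Large and small clusters}\label{sec:clusters}

For very large or very small clusters, the bound on the displacement in (\ref{proj}) can be replaced by one that does not depend on $L$.

\medskip\noindent{\bf Size estimate.} {\it For every compact $\K\subset\Sh$ there is a $D$ with the following property. For every $L$ there is a $\sigma_0$ such that a path of length at most $L$, which starts with $|\sigma|\ge\sigma_0$ and whose initial and final shapes lie in $\K$, has displacement at most $D$.}

\medskip
Lift the path to $q(t)\in Q$, $0\le t\le1$, with initial size $\sigma$. The normalized configuration $w_i=e^{-\sigma}(q_i(0)-q_1(0))$ lies in a compact subset of $Q$ determined by $\K$.

First let $\sigma$ be large and positive. By (\ref{lip}), each point $e^{-\sigma}(q_i(t)-q_1(0))$ stays within $aLe^{-\sigma}$ of $w_i$. The rescaled path thus stays in an arbitrarily small ball about $w$, and its displacement is at most $1$.

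Now let $\sigma$ be large and negative, and put $A_t=D\varphi_t(q_1(0))$. By (\ref{mod}),
$$e^{-\sigma}(q_i(t)-q_1(t))-A_tw_i\to0\qquad(\sigma\to-\infty),$$
uniformly in $t$ and over all the paths in question. By (\ref{lip}), $A_tw$ stays in a compact subset of $Q$ that depends only on $\K$ and $L$. For $\sigma_0$ large, linear interpolation between the rescaled path and $A_tw$ therefore stays in $Q$, and the segment joining their final points has displacement at most $1$. It remains to bound the displacement of $A_tw$ independently of $L$. We know that the shapes of $w$ and $A_1w$ lie in the closed 1-neighbourhood $\K'$ of $\K$.

Use the polar decomposition of $A_t$. The rotation does not affect the shape, and the positive definite matrices form a convex set. After choosing axes and discarding a scalar factor, we may therefore replace $A_tw$ by the path $(x_i,sy_i)$, where $w_i=(x_i,y_i)$ and $s$ decreases from $1$ to some $\eps\in(0,1]$. Put
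$$X=\max_{i,j}|x_i-x_j|,\qquad Y=\max_{i,j}|y_i-y_j|,\qquad\nu(s)=\max(X,sY),$$
and normalize the path to
$$w_i^s=\Big(\frac{x_i}{\nu(s)},\ \frac{sy_i}{\nu(s)}\Big).$$
Each coordinate is monotone in $s$, keeps its sign, and is at most $1$ in modulus. So this path has Euclidean length at most $2N$.

If $sY\ge X$, then $s/\nu(s)$ has the same value as at $s=1$, and $1/\nu(s)$ is no smaller than at $s=1$. If $sY\le X$, then $1/\nu(s)$ has the same value as at $s=\eps$, and $s/\nu(s)$ is no smaller than at $s=\eps$. Every mutual distance in $w^s$ is therefore at least the corresponding distance in $w^1$ or in $w^\eps$.

These two configurations have diameter at least $1$ and shapes in $\K'$, so their mutual distances are bounded below in terms of $\K'$. Thus $w^s$ has bounded Euclidean length and lies in a compact subset of $Q$ that depends only on $\K$. Its Riemannian length, and by (\ref{proj}) its displacement, are bounded in terms of $\K$. This proves the estimate.

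\subsection{Tubes}\label{sec:tubes}

Call a bi-infinite, unit speed Teichm\"uller geodesic $\ell$ a {\em $\K$-line} if it projects into the compact set $\K\subset\Sh$. For $\tau\in\T$, let $f(\tau)$ be the least $s$ for which $\ell(s)$ is a closest point of $\ell$ to $\tau$. We regard $f$ also as a function on $\widehat M$.

Minsky's contraction theorem \cite{Minsky} gives a constant $b$, depending only on $\K$ and $N$, such that for every $\K$-line and every $R\ge2b$,
\begin{equation}\label{minsky}
d_\T(\tau,\ell)\ge R,\quad d_\T(\tau,\tau')\le R/2\quad\Longrightarrow\quad|f(\tau)-f(\tau')|\le b .
\end{equation}
We combine this with the size estimate. Define the {\em tube}
$$U=\{(\tau,\sigma,\theta)\in\widehat M:\ d_\T(\tau,\ell)<R,\ |\sigma|<\sigma_0\}.$$

\noindent{\bf Tube estimate.} {\it Given $\K$ and $\eta>0$, there are arbitrarily large $R$ and $\sigma_0$, and a constant $B_1$, such that for every $\K$-line, every path of length $L$ outside $U$ satisfies}
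\begin{equation}\label{tube}
|\Delta f|\le\eta L+B_1 .
\end{equation}

We choose the constants in order.
\begin{enumerate}
\item Take $R\ge2b$ with $2ab/R\le\eta/2$.
\item Take $D$ from the size estimate for the closed $R$-neighbourhood of $\K$, and put $B_1=D+2R+2b$.
\item Put $L_0=2B_1/\eta$, and take $\sigma_0$ from the size estimate for length $L_0$.
\end{enumerate}
Consider first a path of length $L$ on which $d_\T(\tau,\ell)\ge R$. Cut it into pieces of length at most $R/(2a)$. By (\ref{proj}) and (\ref{minsky}), $|\Delta f|\le\eta L/2+b$.

Next consider a path outside $U$ of length $L\le L_0$, on which $d_\T(\tau,\ell)<R$ at some time. Let $t'$ and $t''$ be the infimum and supremum of such times. At both, $d_\T(\tau,\ell)\le R$ and $|\sigma|\ge\sigma_0$. The size estimate bounds the displacement between them by $D$, so $f$ changes between them by at most $D+2R$. The previous bound applies before $t'$ and after $t''$.

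Every path outside $U$ of length $L\le L_0$ therefore has $|\Delta f|\le\eta L/2+B_1$. A general path consists of at most $L/L_0+1$ such pieces, which gives (\ref{tube}).

\section{Periodic and chaotic orbits}\label{sec:orbits}

\subsection{Braids}\label{sec:braids}

A conjugacy class of braids is a free homotopy class of loops in $Q/S_N$, where the symmetric group $S_N$ acts freely and isometrically by relabelling. Let $\beta$ be pseudo-Anosov, and consider a sequence of loops in its class, all of length at most $L$, whose lengths tend to the infimum.

Choose $j\ge1$ so that $\beta^j$ is pure, and let $g\in\Gamma$ be its image. The axis $\ell$ of $g$ projects to a loop in $\Sh$, so it is a $\K$-line for some $\K$. Orient it so that $f(gz)=f(z)+t_g$ with $t_g>0$. Take $M=Q/\R^2$, and take the tube about $\ell$ for some $\eta<t_g/(jL)$.

Each of our loops, traversed $nj$ times, lifts to a path in $\widehat M$ from some point $z$ to $g^nz$. If these lifts avoided the tube for every $n$, then (\ref{tube}) would give
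$$nt_g\le\eta njL+B_1\qquad\text{for all }n,$$
which is false. So each loop has a lift that meets the tube.

The image of the tube in $M$ is relatively compact. After a translation, each loop therefore meets a fixed compact subset of $Q/S_N$. By completeness, all the loops then lie in a fixed compact set. The Arzel\`a--Ascoli theorem gives a shortest loop in the class, and this is a nonconstant closed geodesic. It proves the first half of (a).

For example, the pigtail braid on three strands is pseudo-Anosov and permutes its strands cyclically. The resulting orbit is a choreography, in which three particles chase each other around a single closed curve.

\subsection{Shadowing}\label{sec:shadow}

Now let $M$ be any of the three quotients, and write $\hat\ell(s)=(\ell(s),0,\theta_0)$.

\medskip\noindent{\bf Shadowing.} {\it Given $\K$ and $B_0$, there is a $B$ such that the following hold for every $\K$-line $\ell$.
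\begin{enumerate}
\item[(i)] A minimizing geodesic segment in $\widehat M$ whose ends are within $B_0$ of $\hat\ell$ stays within $B$ of $\hat\ell$.
\item[(ii)] Some bi-infinite geodesic of $\widehat M$ is at Hausdorff distance at most $B$ from $\hat\ell$.
\end{enumerate}
In particular, all these geodesics project into one compact subset of $M$.}

\medskip
Consider pairs of points $(\tau,\sigma,\theta)$, $(\tau',\sigma',\theta')$ with $\tau$ over $\K$ and with $d_\T(\tau,\tau')$, $|\sigma|$ and $|\sigma'|$ bounded. Modulo $\Gamma$ they range over a compact set, so their $d$-distance is bounded. In particular, there is a $\kappa$ depending only on $\K$ with
\begin{equation}\label{qi}
|s-s'|/a\le d(\hat\ell(s),\hat\ell(s'))\le\kappa(|s-s'|+1),
\end{equation}
where the lower bound comes from (\ref{proj}).

Take the tube for $\eta=1/(2\kappa)$, with $R,\sigma_0>aB_0$. It contains the ends of the segment in (i). By the same compactness, every point $z$ in the closure of $U$ is within a constant distance $B_2$ of $\hat\ell(f(z))$.

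Consider a maximal piece of the segment outside $U$, of length $L$. Its ends are in the closure of $U$. Since it minimizes length, (\ref{tube}) and (\ref{qi}) give
$$L\le2B_2+\kappa(\eta L+B_1+1)=2B_2+\tfrac12L+\kappa(B_1+1).$$
So $L$ is bounded. This proves (i), with a constant that we call $B_3$.

For (ii), let $\gamma_n$ be a unit speed minimizer from $\hat\ell(-n)$ to $\hat\ell(n)$, and let $|s|\le n$. By (i) and connectedness, some point of $\gamma_n$ is within $B_3$ of both $\hat\ell((-\infty,s])$ and $\hat\ell([s,\infty))$. By (\ref{qi}), that point is within $B=B_3+\kappa(2aB_3+1)$ of $\hat\ell(s)$.

Choose the origin of time so that $\gamma_n(0)$ is within $B$ of $\hat\ell(0)$. Since $\gamma_n$ minimizes, it comes within $B$ of $\hat\ell(s)$ at a time of modulus at most $2B+\kappa(|s|+1)$. By (\ref{qi}) the domains of the $\gamma_n$ exhaust $\R$. A subsequence converges locally uniformly to the required geodesic.

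\subsection{Counting orbits}\label{sec:count}

We need exponentially many $\K$-lines for a single $\K$, and take them from a standard Teichm\"uller disc \cite{Veech}. For $\zeta$ in the upper half plane, the quotient of $\C/(\Z+\zeta\Z)$ by $z\mapsto-z$ is a sphere. Mark its four branch points and $N-3$ further points whose coordinates in the basis $(1,\zeta)$ are fixed rationals.

The real-linear maps between these tori descend to Teichm\"uller maps. So the hyperbolic plane, suitably scaled, embeds isometrically in $\T$. A congruence subgroup of $SL_2(\Z)$ fixes all the marked points and so acts on this plane through $\Gamma$. Its hyperbolic elements are pseudo-Anosov. Choose in it a Schottky subgroup $\Gamma_0$ of rank two, and fix a point $o$ of the plane.

The orbit map of the free group $\Gamma_0$ is a quasi-isometric embedding into the hyperbolic plane. Every bi-infinite reduced word therefore traces a path at uniformly bounded Hausdorff distance from a geodesic. Consequently there is a compact $\K$ such that each $g\in\Gamma_0$ has a $\K$-line $\ell_g$ passing within a fixed distance of both $o$ and $go$. If $g\ne1$ is cyclically reduced, we take $\ell_g$ to be its axis.

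We use three elementary facts.
\begin{itemize}
\item There are at least $3^n$ cyclically reduced words $g$ of length $n$.
\item For these, $d_\T(o,go)$ and $d(\hat o,g\hat o)$ are $\O(n)$.
\item A fixed-radius neighbourhood of a path of length $\O(n)$, in $\T$ or in $\widehat M$, contains $\O(n)$ points of the $\Gamma$-orbit of $o$ or $\hat o$. This holds because the action is proper and isometric.
\end{itemize}

We first count periodic orbits. Represent the two generators of $\Gamma_0$ by loops in $Q$ with a common base point. By section \ref{sec:braids}, each cyclically reduced word $g$ of length $n$ gives a periodic orbit of length $\O(n)$. Iteration, reversal and Euclidean motions of an orbit do not change the axis modulo $\Gamma$.

Suppose that $\ell_{g'}=h\ell_g$ as sets, for another such word $g'$ and some $h\in\Gamma$. Multiplying $h$ on the right by a power of $g$, we may assume that $h^{-1}o$ is near one fixed period of $\ell_g$. This leaves $\O(n)$ choices for $h$. Given $h$, the point $g'o$ is near a segment of $h\ell_g$ of length $\O(n)$ about $o$, which leaves $\O(n)$ choices for $g'$. So we obtain at least a constant times $3^n/n^2$ distinct orbits of length $\O(n)$. This completes (a).

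We now turn to the entropy. Let $K\subset M$ be the compact set given by shadowing for $\K$. Let $\Omega$ be the set of unit covectors whose geodesics stay in $K$ for all time; it is compact and invariant. By (ii), there are constants $B'$ and $C$ with the following property. For every word $g$ of length $n\ge1$, some orbit in $\Omega$ has a lift that starts within $B'$ of $\hat o$ and comes within $B'$ of $g\hat o$ by time $Cn$.

Take $\eps$ smaller than the injectivity radius of $M$ on $K$. Consider a set of orbits in $\Omega$ that approximates every orbit in $\Omega$ to within $\eps$ during $[0,Cn]$. Paths that are $\eps$-close have lifts that are $\eps$-close. So for each $g$, some member of the set has a lift that starts within $B'+\eps$ of $\hat o$ and comes within $B'+\eps$ of $g\hat o$ by time $Cn$.

Each member has boundedly many lifts starting that close to $\hat o$, and each lift accounts for $\O(n)$ words. The set must therefore have at least a constant times $3^n/n$ members. Hence the topological entropy on $\Omega$ is at least $(\log3)/C$. Changing the energy only rescales time, so the case $M=Q/SE(2)$ gives (b).

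\section{Non-integrability}\label{sec:int}

Let $M$ be any of the three quotients, and let $n=\dim M$ in this section. Suppose that $F=(F_1,\dots,F_n)$, with $F_1=H$, consists of commuting analytic functions on $T^*M$ that are independent at some point. They are then independent almost everywhere. The functions excluded in (c) would give such an $F$ for $Q/\Z^2$ or for $Q/SE(2)$. We obtain a contradiction by counting geodesic arcs in two ways.

\subsection{Few lengths}

Our aim here is the following consequence of integrability.

\medskip\noindent{\bf Polynomial growth.} {\it Let $K\subset M$ be compact. For almost every $(x,y)\in M\times M$, the number of distinct lengths at most $L$ of geodesics from $x$ to $y$ inside $K$ is bounded by a polynomial in $L$.}

\medskip
Below, {\em subanalytic} means globally subanalytic, and {\em definable} refers to the o-minimal structure $\R_{\rm an,exp}$ \cite{DMM}. We use the following facts.
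\begin{itemize}
\item A definable set is a finite union of connected $C^1$ cells, compatibly with coordinate projections. The number of cells is bounded in a definable family. A definable function is $C^1$ off a closed definable null set. The same holds with `subanalytic' in place of `definable' \cite{vdD}.
\item If $\chi(z,t)$ is subanalytic and integrable in $t$ for each $z$, then $\int\chi(z,t)\,dt$ is a polynomial in subanalytic functions and logarithms of positive subanalytic functions \cite{CM}. In particular it is definable.
\end{itemize}

The manifold $M$ is open in a product of lines and circles, and $T^*M=M\times\R^n$. We regard it as a subset of a Euclidean space, and enlarge $K$ to a finite union of closed boxes. Write $\pi$ for the projection to $M$, $\psi_t$ for the Hamiltonian flow, and $\lambda=p\cdot dq$. Put
$$Y=\{z\in T^*M:\ \pi z\in K,\ H(z)\le1,\ \mathrm{rank}\,dF(z)=n\}.$$
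This set is subanalytic, as are the restrictions to it of $F$, of $\lambda$, and of $\psi_t$ for $0\le t\le1$. Each set $\Lambda_c=\{F=c,\ \mathrm{rank}\,dF=n\}$ is an invariant Lagrangian submanifold, so $\lambda$ is closed on it.

We first construct a definable primitive of $\lambda$ along these submanifolds. Decompose $\{(F(z),z):z\in Y\}$ into subanalytic cells. The fibre of each cell over $c$ is homeomorphic to an open cube or a point, subanalytically in $c$. Straight lines in the cube join each $z\in Y$ to one of finitely many base points in $\Lambda_{F(z)}$. These paths form a subanalytic family, and each is bounded and piecewise monotone in every coordinate, hence rectifiable. Let $W(z)$ be the integral of $\lambda$ from the base point to $z$. Then $W$ is definable.

The action $\int\lambda$ of an orbit over time $t$ is $2Ht$. For $0\le t\le1$ and $z,\psi_tz\in Y$, the number
$$2H(z)t+W(z)-W(\psi_tz)$$
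is therefore the integral of $\lambda$ along a path in $\Lambda_c$ between two base points, where $c=F(z)$. There are only countably many homotopy classes of such paths. For fixed $c$ these numbers thus form a countable definable set. Such a set is finite, and its cardinality is bounded uniformly in $c$.

List its elements by definable functions $J(c)=(J_1(c),\dots,J_r(c))$. Cut an orbit segment in $Y$ of duration $T$ into $\lceil T\rceil$ equal pieces and add. We find
\begin{equation}\label{action}
2H(z)T=S_h(z,\psi_Tz),\qquad S_h(z,z'):=W(z')-W(z)+h\cdot J(F(z)),
\end{equation}
for some vector $h$ of nonnegative integers with sum $\lceil T\rceil$.

Next we differentiate this identity. Let $Y^\circ$ consist of the interior points $z$ of $Y$ such that $W$ is $C^1$ near $z$ and $J$ is $C^1$ near $F(z)$. Then $Y\setminus Y^\circ$ is null. On a small disc in $\Lambda_c\cap Y^\circ$, the difference between $W$ and a local primitive of $\lambda$ is continuous and takes countably many values, so it is constant. Hence
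$$\lambda-dW=\alpha\cdot dF\qquad\text{on }Y^\circ$$
for a definable map $\alpha\colon Y^\circ\to\R^n$.

Write $\Psi(z,T)=\psi_Tz$. The first variation of the action is
$$d(2HT)=\Psi^*\lambda-\lambda+T\,dH .$$
Two $C^1$ functions have the same differential almost everywhere on the set where they agree. For each $h$, therefore, almost every $(z,T)$ that satisfies (\ref{action}) with $z$ and $z'=\psi_Tz$ in $Y^\circ$ also satisfies
\begin{equation}\label{crit}
\alpha(z)-\alpha(z')+\nabla(h\cdot J)(F(z))=Te_1 ,
\end{equation}
where $e_1$ is the first coordinate vector.

For $h\in\R^r$, $x,y\in M$ and $E\in\R$, let $Z(h,x,y,E)$ be the set of pairs $z,z'\in Y^\circ$ such that
$$\pi z=x,\qquad\pi z'=y,\qquad F(z)=F(z'),\qquad H(z)=E,$$
and the left side of (\ref{crit}) is a multiple of $e_1$. These sets form a definable family. Along a $C^1$ curve in one of them, $\lambda$ vanishes on both components because the base points are fixed. So
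$$dS_h=\big(\alpha(z)-\alpha(z')+\nabla(h\cdot J)\big)\cdot dF,$$
which is a multiple of $dH=0$. Thus $S_h$ is constant on each cell. The number of values of $S_h$ on $Z(h,x,y,E)$ is at most a constant $C_0$, independent of all the parameters.

It remains to discard the exceptional pairs $(z,T)$: those where $\mathrm{rank}\,dF(z)<n$, those where $z$ or $\psi_Tz$ is in $Y\setminus Y^\circ$, and those where (\ref{crit}) fails in the step above for some integer $h$. They form a null set. Its image under $(z,T)\mapsto(\pi z,\pi\psi_Tz,H(z))$ is null, since this is a smooth map between manifolds of the same dimension $2n+1$. For almost every $(x,y)$ we can therefore choose $E\in(0,1)$ with $(x,y,E)$ outside the image.

Run the geodesics from $x$ to $y$ inside $K$ at this energy. Each lies in $Y$ and satisfies (\ref{action}) and (\ref{crit}) for some $h$. Its action $2ET$ is then one of at most $C_0$ values attached to that $h$. The geodesics of duration at most $T$ thus have at most $C_0(\lceil T\rceil+1)^r$ distinct actions. Length is proportional to action at fixed energy, so polynomial growth follows.

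\subsection{Many lengths}

Take $\hat x$ and $\hat y$ in the unit ball about $\hat o$, with projections $x,y\in M$. For $g\in\Gamma_0$, both $\hat x$ and $g\hat y$ lie within a fixed distance of $\hat\ell_g$. By part (i) of shadowing, the minimizing geodesics from $\hat x$ to the points $g\hat y$ all project into one compact set $K$. Words of length $j$ give at least $3^j$ of these geodesics, each of length $\O(j)$.

For almost every $(\hat x,\hat y)$ their lengths are all different. To see this, fix $\hat y$ and $g\ne g'$. The functions $d(\cdot,g\hat y)$ and $d(\cdot,g'\hat y)$ are Lipschitz. At almost every point where they agree, they are differentiable and have the same gradient. At such a point the two minimizers would have the same initial direction and the same length. This would force $g\hat y=g'\hat y$, which is impossible because the action is free. There are countably many pairs $g,g'$, so Fubini's theorem gives the claim.

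The number of distinct lengths therefore grows exponentially for a set of $(x,y)$ of positive measure. This contradicts polynomial growth, and proves (c).

\section{Discussion}

The threshold $k=2$ found in \cite{MM} for the capture of two particles also decides whether three or more can remain in a bounded region. Above it, the contrasts with the 2 body problem are these:
\begin{itemize}
\item two particles have no periodic orbits, while three have exponentially many;
\item two particles are analytically integrable, while three are not;
\item besides scattering and capture, there are chaotic states in which every mutual distance stays between two positive constants for all time.
\end{itemize}

The threshold for periodic orbits carries over to $\R^n$ for every $n\ge2$. The $H^s$ kernel there is a multiple of the planar kernel with $k=s-n/2+1$, and planar solutions are solutions in $\R^n$. So periodic orbits exist for all $N\ge3$ when $s>n/2+1$. In section \ref{sec:rough} the Fourier density becomes a positive multiple of
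$$\Big(1+\frac n2+\big(1+\frac n2-s\big)\|\xi\|^2\Big)(1+\|\xi\|^2)^{-s-1},$$
so there are none, for any $N$, when $n/2<s\le n/2+1$.

We have not classified all limiting states. Questions that the present methods leave open include
\begin{itemize}
\item whether the bound orbits have positive measure for $k>2$;
\item whether clusters with nonzero linear momentum can travel as bound states for $k\le2$; and
\item whether the 3 body problem is analytically integrable for any $k\le2$.
\end{itemize}

\end{document}
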